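\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{sketch}[1]{\begin{proof}[Proof Sketch (Proof in Appendix~\ref{#1})]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Undecidability of Existence and Liveness\\ for Differential Equations in Dimension Three}
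\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines the least dimension in which a polynomial ordinary differential equation (ODE) can perform universal computation on open sets of initial states.
A single autonomous ODE with three variables and integer coefficients simulates every Turing machine with polynomial overhead inside the unit ball.
Each input is encoded by a rational ball of initial states.
Their solutions blow up in finite time if the machine halts, and they stay in the unit ball forever if it does not.
Global existence, safety, and liveness are therefore undecidable in dimension three.
For another fixed ODE in three variables, validity of liveness properties is $\Pi^1_1$-complete, which is the highest complexity possible in any dimension.
Hence no effective calculus proves all of these properties, even with an arithmetical oracle.
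By contrast, every liveness property of a planar polynomial ODE has an algorithm that decides it at almost all initial states, so two variables do not suffice.
The three-dimensional ODEs are obtained by pulling back one complex linear equation along a rational map.
Their computation steps are monodromy transformations of that equation, which remain exact when the map is approximated.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Models of cyber-physical systems describe physical motion by ordinary differential equations (ODEs), and their verification rests on three questions about those ODEs.
Does the solution exist for all time (\emph{global existence})?
Does it stay in a given region (\emph{safety})?
Does it reach a given region (\emph{liveness})?
Differential dynamic logic (\dL)~\cite{Pla18} expresses all three for polynomial ODEs, and it proves every true semialgebraic invariant~\cite{PT20}.
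Tan and Platzer~\cite{TP21} build existence and liveness proofs on this foundation by refinement.
They automate global existence for ODEs in one variable, and they ask whether every true global existence property can be proved by their approach.

In sufficiently high dimension there is an obstacle, because polynomial ODEs simulate Turing machines~\cite{GCB08} and finite-time blow up is undecidable~\cite{GBC08}.
The standard simulation, however, has $17$ variables~\cite[Remark~3.4]{CMP22} and stores the tape in unbounded coordinates.
It leaves room for complete methods for the small systems that are common in applications.
Smooth flows have long been known to compute in a compact part of $\R^3$~\cite{Moo90,Moo91}, but three difficulties stand between such flows and polynomial ODEs:
\emph{i)}~polynomials cannot be glued from local pieces,
\emph{ii)}~approximating the vector field destroys the computation, since unbounded memory in a compact set occupies arbitrarily fine scales, and
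\emph{iii)}~the known ways to correct errors need additional variables.

This article avoids these difficulties by approximating a different object.
The vector field is defined by pulling back a fixed complex linear differential equation along a map $\sigma$ on $\R^3$.
Each computation step is then the monodromy of that equation along a loop.
Monodromy depends only on the homotopy class of the loop, so replacing a smooth $\sigma$ by a nearby rational map introduces \emph{no error at all} into these steps.
The contributions are as follows, see also Table~\ref{tab:survey}.

\begin{itemize}
\item Section~\ref{sec:circuits} shows that every circuit built from certain affine maps and half-plane tests is realized exactly by a polynomial ODE in $\R^3$ (Theorem~\ref{thm:realize}).
\item Section~\ref{sec:existence} obtains an ODE in three variables that simulates Turing machines in the unit ball with polynomial overhead and blows up precisely when they halt (Theorem~\ref{thm:main}). Global existence, safety, and liveness from rational initial states are undecidable for this one ODE.
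\item Section~\ref{sec:liveness} proves that validity of liveness is $\Pi^1_1$-complete for a fixed ODE in three variables and a fixed target (Theorem~\ref{thm:pi11}). This limits every attempt to reduce liveness to existence and safety (Corollary~\ref{cor:oracle}).
\item Section~\ref{sec:planar} proves that planar polynomial liveness is decidable at almost every initial state (Theorem~\ref{thm:planar}). The dimension in Theorem~\ref{thm:main} is therefore optimal.
\end{itemize}

\begin{table}[t]
\centering
\caption{Simulations of Turing machines by flows. The region is the part of the state space in which the computation takes place. The slowdown is listed for compact regions only.}
\label{tab:survey}
\begin{tabular}{@{}lllll@{}}
\toprule
Source & Vector field & Dimension & Region & Slowdown\\
\midrule
\cite{Moo90,Moo91,CMPP21} & smooth & 3 & compact & constant\\
\cite{CMP23,GZ23} & analytic & 2 & unbounded & \\
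\cite{GCB08} & polynomial & 17 & unbounded & \\
\cite{CMP22} & polynomial & 17 & compact & exponential\\
\midrule
Theorem~\ref{thm:main} & polynomial over $\Z$ & 3 & compact & polynomial\\
Corollary~\ref{cor:optimal} & polynomial over $\Q$ & 2 & \multicolumn{2}{l}{impossible with open sets of initial states}\\
\bottomrule
\end{tabular}
\end{table}

Short proofs are given in place.
Longer ones are sketched in the main text and given in full in Appendices~\ref{app:realize}--\ref{app:planar}.

\section{Background: Differential Dynamic Logic and Computability}
\label{sec:background}

This section fixes the notation. No knowledge of the \dL{} proof calculus is needed.

\subsection{Syntax and Semantics}

An ODE $x'=f(x)$ is autonomous and has a polynomial right-hand side with rational coefficients.
Its \emph{dimension} is the number of variables in $x$. There are no additional symbolic parameters.
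The letters $P,Q,\Gamma$ denote formulas of first-order real arithmetic in $x$, as well as the semialgebraic sets that they define.
Let $\varphi:[0,T)\to\R^n$ be the right-maximal solution from a given initial state.
It \emph{blows up} if $T<\infty$.
The \emph{liveness} formula
\[
\dia{x'=f(x)\,\&\,Q}P
\]
is true in that initial state iff there is a time $0\le\tau<T$ with $\varphi(\tau)\in P$ and $\varphi([0,\tau])\subseteq Q$.
The \emph{safety} formula $[x'=f(x)\,\&\,Q]P$ means $\lnot\dia{x'=f(x)\,\&\,Q}\lnot P$.
The domain constraint $Q$ is omitted when it is true everywhere.
Following~\cite{TP21}, \emph{global existence} ($T=\infty$) is expressed with a clock $t$ as
\[
\mathrm{Ex}(f)\ \equiv\ \forall\tau\,\dia{x'=f(x),\,t'=1}\,t>\tau .
\]
A formula is \emph{valid} if it is true in every state.

\subsection{Computability}

A point is \emph{computable} if an algorithm approximates it to any requested precision.
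A set is \emph{r.e.\ open} if it is the union of a recursively enumerable (r.e.) family of rational open balls.
Solutions of polynomial ODEs can be computed on their maximal interval of existence from approximations of the initial state~\cite{GZB09}.

A set of natural numbers is \emph{arithmetical} if it is first-order definable over $\N$.
It is $\Pi^1_1$ if it is defined by a universal quantifier over reals followed by an arithmetical condition.
For a standard enumeration $(T_e)_{e\in\N}$ of the primitive recursive trees of finite sequences of natural numbers, the set
\begin{equation}
\{e\mid T_e\text{ has no infinite path}\}
\label{eq:wf}
\end{equation}
is $\Pi^1_1$-complete under many-one reductions and is not arithmetical~\cite[Chapter~16]{Rog67}.

\section{Exact Realization of Switching Circuits}
\label{sec:circuits}

This section introduces circuits that act on one complex number and turns them into ODEs.

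\subsection{A Linear Equation and Its Monodromy}

All exact arithmetic in this article comes from the equation
\begin{equation}
\frac{dy}{dz}=\frac{i\,y}{z}+\beta(z),\qquad
\beta(z)=\frac{-i}{z-i}+\frac{1}{z+i}=\frac{(1-i)(z+1)}{z^2+1}
\label{eq:linear}
\end{equation}
on $B=\Cx\setminus\{0,i,-i\}$.
Continuing solutions along a loop in $B$ based at $1$ changes the value $y(1)$ by an affine map, the \emph{monodromy} of the loop.
Introduce real coordinates $X=(X_1,X_2)$ on the plane of values by
\[
y=y_0+2\pi e^{\pi/2}X_1+2\pi i\,e^{-\pi/2}X_2,\qquad y_0=\int_0^1\zeta^{-i}\beta(\zeta)\,d\zeta .
\]
Let $G$ be the group generated by $X\mapsto e^{2\pi}X$ and the translations by $\mathbf e_1=(1,0)$ and $\mathbf e_2=(0,1)$.

\begin{lemma}[Monodromy]
\label{lem:monodromy}
Every element of $G$ is the monodromy of a loop in $B$.
\end{lemma}
\begin{proof}
The solutions of~\eqref{eq:linear} are $y(z)=z^i\big(y(1)+\int_1^z\zeta^{-i}\beta(\zeta)\,d\zeta\big)$.
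Consider the loop that approaches $i$ along a quarter of the unit circle, encircles $i$, and returns.
By the residue theorem it adds $2\pi i\cdot(-i)\,e^{\pi/2}=2\pi e^{\pi/2}$ to $y(1)$.
The corresponding loop around $-i$ adds $2\pi i\,e^{-\pi/2}$.
The solution $z^i\int_0^z\zeta^{-i}\beta(\zeta)\,d\zeta$ is holomorphic at $0$ and has value $y_0$ at $1$.
Every other solution differs from it by a multiple of $z^i$.
So the loop that approaches $0$ along the real axis and encircles it multiplies $y(1)-y_0$ by $e^{-2\pi}$.
\end{proof}

\subsection{Circuits}

Let $K=\{X_1\ge0,\ X_2\ge0\}\subset\Cx$.
A \emph{test line} is a line $\re y=c$ or $\im y=c$ with $c\in\Q$.
It has the form $X_\nu=\theta$, and the thresholds $\theta$ that arise in this way are called \emph{admissible} for $X_\nu$.
They are computable and dense in $\R$.
The \emph{sign} of a value with respect to the line is the sign of $X_\nu-\theta$.

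There are two kinds of \emph{gates}. Each has a test line $\ell$, and neither changes the value passing through it.
\begin{itemize}
\item A \emph{switch} has two inputs and two outputs, both labeled $\pm1$. A value of sign $s\ne0$ that enters input $\epsilon$ leaves through output $s\epsilon$. Passing a switch with value $y$ has \emph{cost} $\log(3+|y|+1/\dist(y,\ell))$.
\item A \emph{probe} has one input and one output. It \emph{fires} if the value lies on $\ell$. Passing a probe has cost $1$.
\end{itemize}
A switch with only one input in use is a \emph{branch}.
A switch with only one output in use is a \emph{merge} of two streams of values, one of each sign.

A \emph{circuit} consists of finitely many gates and \emph{wires}.
A wire leads from an output to an input and applies an element of $G$ to the value.
Each input and output has at most one wire.
There is a \emph{start} probe with unused input and a \emph{stop} probe with unused output.
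A value placed at the start probe determines a \emph{run} through the circuit.
An initial part of the run is \emph{proper} if all its values lie in $K$, no value enters a switch on that switch's test line, and every output taken before the stop probe has a wire.

\begin{theorem}[Exact realization]
\label{thm:realize}
For every circuit there are a polynomial vector field $f$ on $\R^3$ with integer coefficients, a constant $C>0$, a rational line $\Lambda_g\subset\R^3$ for each probe $g$ other than stop, and a smooth map $Y:O\to\Cx\cup\{\infty\}$ on an open subset $O$ of the unit ball, with the following properties.
\begin{enumerate}
\item[(a)] In a rational affine coordinate on $\Lambda_{\mathrm{start}}$, the restriction of $Y$ to the segment $\Lambda_{\mathrm{start}}\cap O$ is a M\"obius map with coefficients in $\Q(i)$. Its image lies in $\ell_{\mathrm{start}}\cup\{\infty\}$ and contains $\ell_{\mathrm{start}}\cap K$.
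\end{enumerate}
For $x\in O$ with $Y(x)\in K$, the solution of $x'=f(x)$ from $x$ follows every proper initial part of the run from $Y(x)$, as follows.
\begin{enumerate}
\item[(b)] Before the wire into the stop probe, the solution stays in the open unit ball. Each gate together with its outgoing wire takes time at least $1/C$ and at most $C$ times the cost.
\item[(c)] For a probe $g$ other than start and stop, this part of the solution meets $\Lambda_g$ exactly when $g$ fires.
\item[(d)] Once the run takes the wire into the stop probe, the solution tends to infinity within time $C$.
\end{enumerate}
\end{theorem}
\begin{sketch}{app:realize}
Equation~\eqref{eq:linear} is the vanishing of a complex polynomial $1$-form $\omega$.
For a map $\sigma$ from $\R^3$ to the space of pairs $(z,y)$, the cross product of $\re\sigma^*\omega$ and $\im\sigma^*\omega$ is a vector field whose solutions are mapped into solutions of~\eqref{eq:linear}.
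A smooth $\sigma$ is built first.
Gates become cubes on which $z=1$, and a switch is a line of saddle points.
Wires become tubes along which $z$ runs through a loop with the required monodromy.
Then $\sigma$ is approximated by a rational map that agrees with it to first order along one line through each cube.
The wires remain exact by homotopy invariance, and the tests remain exact by this agreement.
A final change of coordinates sends a plane that crosses the last tube to infinity.
\end{sketch}

\begin{remark}[Solvability by quadratures]
The vector field $f$ has two independent multivalued first integrals.
They are the real and imaginary parts of $z^{-i}y-\int_1^z\zeta^{-i}\beta(\zeta)\,d\zeta$, with rational functions of $x$ substituted for $z$ and $y$.
The undecidability results below thus concern ODEs whose orbits are given by quadratures.
\end{remark}

\section{Finite-Time Blow Up and Global Existence in Dimension Three}
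\label{sec:existence}

This section programs circuits to simulate Turing machines.

\subsection{Stack Programs}

The programs have two stacks.
A stack holds a finite word over a finite alphabet, and below that word a real number in $[2,3]$ called its \emph{cell}.
In this section the cells only absorb perturbations of the initial state. Section~\ref{sec:liveness} computes with one of them.
Fix $\delta_1=e^{-2\pi}$, $\delta_2=e^{-4\pi}$, and a threshold $\theta\in(2.45,2.55)$ that is admissible for $X_1$.

A \emph{stack program} is a finite directed graph whose edges are labeled with instructions.
It has a start node without incoming edges and a stop node without outgoing edges.
The instruction $\push_\nu a$ puts the letter $a$ on stack $\nu$.
The instruction $\pop_\nu a$ is enabled when $a$ is on top of stack $\nu$, and it removes that letter.
When the word on stack~1 is empty, there are also \emph{cell instructions}, which count as instructions on stack~1.
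An \emph{addition} adds one of $\pm\delta_1,\pm\delta_2$ to the cell.
The \emph{comparisons} $\mathsf{below}$ and $\mathsf{above}$ are enabled when the cell is less than $\theta$ and greater than $\theta$, respectively.

The edges leaving a node must be a single push or addition, or pops from one stack with distinct letters, or the pair of comparisons.
The program is \emph{reversible} if, whenever several edges enter a node, they are pushes onto one stack with distinct letters.
Reversibility is needed because different solutions of an ODE never merge.
It is obtained by recording the history of the computation, as in~\cite{Ben73}.

\begin{lemma}[Reversibility]
\label{lem:reversible}
Every stack program is simulated by a reversible one that starts with an extra letter $\$$ directly above the cell of stack~2.
The simulation performs the same cell instructions.
If the initial words have total length $n$, it takes $O(T(n+T))$ steps to simulate $T$ steps.
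\end{lemma}
\begin{proof}[Proof in Appendix~\ref{app:programs}]\end{proof}

Number the letters $4,5,\dots,A$ and choose $\lambda=e^{2\pi m}\ge2A+2$ with $m\in\N$.
The \emph{value} of a stack with empty word is its cell.
The value of the stack $S$ with $a$ pushed on top is
\begin{equation}
\val(aS)=a+\val(S)/\lambda .
\label{eq:val}
\end{equation}

\begin{lemma}[Programs as circuits]
\label{lem:compile}
For every reversible stack program there is a circuit, with an arbitrarily prescribed test line at the start probe, whose run from $X=(\val S_1,\val S_2)$ simulates the computation from the stacks $S_1,S_2$.
The run is proper as long as the computation proceeds with its cells in $[2,3]$, and it reaches the stop probe when the computation stops.
A probe other than start and stop fires exactly when a comparison is attempted with the cell equal to $\theta$.
If there are no cell instructions, $T$ steps have total cost $O(T^3)$.
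\end{lemma}
\begin{sketch}{app:programs}
Elements of $G$ scale both coordinates by the same factor.
The stacks are therefore stored as $(\val S_1,\lambda^k\val S_2)$ while stack~1 is in use, and as $(\lambda^{-k}\val S_1,\val S_2)$ while stack~2 is in use.
A loop converts one form into the other.
It is essential here that a switch tests one coordinate correctly however large the other one is.
\end{sketch}

\subsection{Universality and Undecidability}

\begin{theorem}[Universality in dimension three]
\label{thm:main}
Let $\mathcal M$ be a one-tape Turing machine.
There are a polynomial vector field $f$ on $\R^3$ with integer coefficients, a constant $C\in\N$, and a polynomial-time computable map $\alpha\mapsto x_\alpha\in\Q^3$ such that the following holds for every input $\alpha\in\{0,1\}^n$ and every initial state within distance $2^{-C(n+1)}$ of $x_\alpha$.
\begin{enumerate}
\item If $\mathcal M$ does not halt on $\alpha$, the solution of $x'=f(x)$ exists globally and always satisfies $\norm{x}<1$.
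\item If $\mathcal M$ halts on $\alpha$ within $T\ge1$ steps, the solution blows up before time $C(n+T)^6$.
\end{enumerate}
\end{theorem}
\begin{proof}
Keeping the two halves of the tape on two stacks gives a stack program without cell instructions that simulates each step of $\mathcal M$ in $O(1)$ steps.
Its initial words are $\alpha\bot$ and $\bot$, where $\bot$ marks the bottom.
Apply Lemmas~\ref{lem:reversible} and~\ref{lem:compile}.
As the two cells range over $[2,3]$, the values encoding the words $\alpha\bot$ and $\bot\$$ fill a rectangle $R_\alpha\subset K$, with sides $\lambda^{-n-1}$ and $\lambda^{-2}$ in the coordinates $X$.
Its range of $X_2$ does not depend on $\alpha$.
Choose a horizontal start line through the interior of that range and apply Theorem~\ref{thm:realize}.

Every run from $R_\alpha$ is proper.
If $\mathcal M$ does not halt, the run is infinite, and (b) gives the first claim for all $x\in O$ with $Y(x)\in R_\alpha$.
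If $\mathcal M$ halts within $T$ steps, the run stops with total cost $O\big((T(n+T))^3\big)$, and (b) and (d) give the second claim for these $x$.

It remains to find $x_\alpha$.
The numbers $\pi$, $e^{\pi/2}$, and $y_0$ are computable in polynomial time.
For $y_0$, split the integral at $1/2$ and integrate the series expansions at $0$ and $3/4$, which converge geometrically.
By~\eqref{eq:val}, one can therefore compute in polynomial time a point $y_\alpha\in\Q(i)\cap R_\alpha$ on the start line whose first cell lies in $[9/4,11/4]$.
Its distance from the boundary of $R_\alpha$ is at least a constant times $\lambda^{-n}$.
Let $x_\alpha$ be its preimage under the M\"obius map in (a).
The points $y_\alpha$ form a bounded set, so the points $x_\alpha$ lie in a compact subset of $O$ near which $Y$ is finite and Lipschitz.
For large $C$, the ball of radius $2^{-C(n+1)}$ around $x_\alpha$ is thus mapped into $R_\alpha$.
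\end{proof}

\begin{remark}[Role of the encoding]
If computable real initial states were allowed, any chaotic flow with a horseshoe could appear to compute, because the whole computation could be written into the digits of the initial state.
Theorem~\ref{thm:main} excludes this.
Its initial states are specified by $O(n)$ digits that are found in polynomial time, and all further digits are irrelevant.
\end{remark}

\begin{corollary}[Undecidability and incompleteness]
\label{cor:undecidable}
There is one ODE $x'=f(x)$ in three variables for which validity of each of the following formulas is undecidable, given $c\in\Q^3$:
\[
x=c\to\mathrm{Ex}(f),\qquad
x=c\to[x'=f(x)]\,\norm{x}^2<1,\qquad
x=c\to\dia{x'=f(x)}\,\norm{x}^2>1 .
\]
No sound calculus with an r.e.\ set of theorems proves all valid formulas of the first kind, or all of the second kind.
Deciding whether the solution from $c$ reaches $\norm{x}^2>1$ by a time given in binary is \textup{EXPTIME}-hard.
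\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a universal machine with polynomial overhead.
For $c=x_\alpha$, the first two formulas are valid iff the machine does not halt on $\alpha$, which is not an r.e.\ condition.
The third is valid iff it halts.
Every language in EXPTIME has a machine that halts in exponential time on its members and diverges on all other words.
The resulting bound on the blow up time has polynomially many digits.
\end{proof}

Moore~\cite{Moo98} conjectured that analytic maps on compact spaces cannot simulate Turing machines through reasonable encodings.
The counterexample in~\cite{CMP22} lives on the $17$-dimensional sphere, and its time per step is exponential in the length of the tape.
Neither feature is necessary.

\begin{corollary}[Efficient computation on the three-sphere]
\label{cor:sphere}
There is a polynomial vector field on the unit sphere $S^3\subset\R^4$ whose time-one map, an analytic diffeomorphism, simulates a universal machine in the following sense.
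The orbit of the stereographic image of $x_\alpha$ enters the open northern hemisphere iff the machine halts on $\alpha$.
It then does so after a number of iterations that is polynomial in $|\alpha|$ and the running time.
\end{corollary}
\begin{proof}
Let $f$ be as in Corollary~\ref{cor:undecidable}, of degree $d$.
For $\kappa>0$, inverse stereographic projection maps $\kappa(1+\norm{x}^2)^{-d}f$ to a polynomial vector field on $S^3$~\cite[Section~4]{CMP22}.
The northern hemisphere corresponds to $\norm{x}>1$.
On the ball $\norm{x}\le2$, time changes only by a bounded factor.
Choose $\kappa$ so small that the speed there is less than $1$.
A halting solution reaches $\norm{x}=2$ in polynomial time, and it spends more than one time unit in $1<\norm{x}\le2$ just before.
The other solutions from points $x_\alpha$ stay in $\norm{x}<1$.
\end{proof}

\section{Liveness in Dimension Three}
\label{sec:liveness}

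Liveness is usually required for a whole set of initial states.
This section shows that a line segment already makes the question as hard as it can be.

\begin{theorem}[Exact complexity of liveness]
\label{thm:pi11}
The set of valid formulas $\Gamma\to\dia{x'=f(x)\,\&\,Q}P$, over all dimensions, is $\Pi^1_1$.
There are a fixed polynomial vector field $f$ on $\R^3$ with integer coefficients and a fixed closed semialgebraic set $P$ such that validity of
\begin{equation}
\Gamma\to\dia{x'=f(x)}P
\label{eq:live}
\end{equation}
is $\Pi^1_1$-complete, where $\Gamma$ ranges over closed line segments with rational endpoints.
\end{theorem}
\begin{sketch}{app:liveness}
All points of the segment encode the same index $e$, and they differ in the cell of stack~1.
The program locates this cell by bisection and reads the resulting bits as a sequence of natural numbers in unary.
It stops when the sequence leaves the tree $T_e$.
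A unary number could go on forever only if the cell were one of the bisection points.
In that case a probe fires, and the lines $\Lambda_g$ are part of the target.
So some solution avoids the target iff $T_e$ has an infinite path.
\end{sketch}

The refinement approach of~\cite{TP21} derives liveness from existence and safety properties.
Since those are undecidable, the natural hope is for completeness \emph{relative} to them.
Theorem~\ref{thm:pi11} rules this out for a large class of such premises.
Recall that a set is \emph{locally closed} if it is the intersection of an open set and a closed set.

\begin{corollary}[No relative completeness]
\label{cor:oracle}
Let $\mathcal O$ be an arithmetical set of valid formulas.
No sound calculus with an r.e.\ set of finitary rules derives all valid formulas~\eqref{eq:live} from $\mathcal O$.
This applies when $\mathcal O$ consists of all valid formulas $\Gamma\to\mathrm{Ex}(g)$ and all valid formulas $\Gamma\to[x'=g(x)\,\&\,Q]P$ with locally closed $Q$, for polynomial $g$ of any dimension.
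\end{corollary}
\begin{proof}[Proof in Appendix~\ref{app:liveness}]\end{proof}

\section{Liveness in Dimension Two}
\label{sec:planar}

Planar topology alone does not prevent computation, since planar analytic flows can simulate Turing machines~\cite{CMP23}.
This section shows that planar polynomial flows cannot do so on open sets of initial states.
Degenerate equilibria, nonhyperbolic cycles, and unbounded solutions are all allowed.

\begin{theorem}[Planar liveness]
\label{thm:planar}
For every formula $\dia{x'=f(x)\,\&\,Q}P$ in two variables there are r.e.\ open sets $L^+,L^-\subseteq\R^2$ such that the formula is true on $L^+$, it is false on $L^-$, and the complement of $L^+\cup L^-$ has measure zero.
\end{theorem}
\begin{sketch}{app:planar}
Cut the plane into finitely many semialgebraic cells in which both coordinates are monotone along solutions.
Apart from finitely many orbits, leaving $Q\land\lnot P$ is detected by numerical integration.
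A solution that never leaves either converges to an equilibrium within one cell or eventually repeats one of finitely many cycles of cells.
The sets of solutions with these behaviors are bounded by finitely many orbits.
These orbits are computable, by resolution of singularities in the first case and by analyticity of return maps in the second.
\end{sketch}

\begin{corollary}[Three is optimal]
\label{cor:optimal}
Let $(D_n)_{n\in\N}$ be a computable sequence of rational open disks.
If a planar liveness formula has a constant truth value on each $D_n$, then that truth value is computable from $n$.
In particular, Theorem~\ref{thm:main} fails in dimension two, even with an arbitrary computable encoding by disks and no time bound.
\end{corollary}
\begin{proof}
Enumerate the balls of $L^+$ and $L^-$ until one of them meets $D_n$.
\end{proof}

The algorithm of Theorem~\ref{thm:planar} depends on finitely many facts about the formula.
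It is not claimed that these facts can be computed from the formula, nor that the exceptional initial states can be decided.

\section{Related Work}
\label{sec:related}

\paragraph{Existence and Liveness Proofs.}
The refinement axioms of Tan and Platzer~\cite{TP21} prove global existence whenever the solution is representable in the term language.
Platzer and Qian prove completeness for open properties of compact initial value problems~\cite{PQ24} and for robust safety~\cite{PQ26}, both over bounded time.
Corollary~\ref{cor:undecidable} shows that the time bound cannot be dropped from their results on existence and safety, even with three variables, a single initial state, and a bounded solution.
Theorem~\ref{thm:pi11} parallels the $\Pi^1_1$-completeness of termination under countable nondeterminism and under fairness~\cite{AP86,Har86}, from which the use of trees is taken.
Here the system is deterministic, and the lines in the target play the role of the fairness assumption.

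\paragraph{Computation with Polynomial ODEs.}
The closest earlier results are the simulation by Gra\c{c}a, Campagnolo, and Buescu~\cite{GCB08}, their undecidability theorem for blow up~\cite{GBC08}, and the compactification by Cardona, Miranda, and Peralta-Salas~\cite{CMP22}.
Those constructions have explicit degrees, such as $56$, whereas the present one gives no bound on the degree.
Bournez, Gra\c{c}a, and Pouly~\cite{BGP17} characterize polynomial time by the length of solutions.
Stability of equilibria has recently been shown undecidable in sufficiently high dimension~\cite{Kor26,SLL26}.

\paragraph{Computation in Low Dimension.}
Routing a machine's configurations through tubes in $\R^3$ goes back to Moore~\cite{Moo90,Moo91} and underlies the smooth Euler flows of~\cite{CMPP21}.
Cotler and Rezchikov~\cite{CR24} argue for efficient encodings by sets with nonempty interior and give a smooth example.
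Theorem~\ref{thm:main} tolerates perturbations of the initial state in a similar way.
It does not tolerate arbitrary perturbations of the dynamics, which would make computation on a compact set decidable~\cite{BGH13}.
For piecewise constant derivatives, Asarin, Maler, and Pnueli~\cite{AMP95} locate the boundary of decidability between dimensions two and three, and Appendix~\ref{app:planar} follows them in using eventually periodic sequences of edges.
Gra\c{c}a and Zhong~\cite{GZ24} compute basins of attraction for structurally stable planar systems.
Their algorithm is uniform in the system, while Theorem~\ref{thm:planar} needs no stability assumption.

\paragraph{Foliations and Reversible Gates.}
Constructing foliations as pullbacks of a fixed one is a classical idea~\cite{Hae71}, and pullbacks of equations such as~\eqref{eq:linear} are standard examples of transversely affine foliations~\cite{CP14}.
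A model of computation based on monodromy is proposed in~\cite{Liu26}.
The switch of Section~\ref{sec:circuits} is a controlled exchange in the spirit of the Fredkin gate~\cite{FT82}.

\section{Conclusion}

Three variables suffice for a polynomial ODE to compute efficiently within a bounded region, and two do not suffice for any universal computation on open sets of initial states.
In dimension three, global existence and safety are undecidable and liveness already has its full $\Pi^1_1$ complexity.
Complete methods for three or more variables therefore need restrictions beyond dimension and boundedness.
This article leaves open the least degree that is needed in dimension three, the decidability of global existence from \emph{all} initial states in that dimension, and exact decidability in the plane.

\appendix

\section{Proof of Exact Realization}
\label{app:realize}

This appendix proves Theorem~\ref{thm:realize}.
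Write $\RS=\Cx\cup\{\infty\}$ and $\widehat K=K\cup\{\infty\}$.
The set $\widehat K$ is a closed topological disk in $\RS$.

\subsection{Pulling Back the Linear Equation}

Let $E=B\times(\Cx^2\setminus\{0\})$, with coordinates $(z,p,q)$ and $y=p/q\in\RS$.
Multiplying~\eqref{eq:linear} by $z(z^2+1)q^2$ gives the polynomial form
\[
\omega=z(z^2+1)(q\,dp-p\,dq)-\big(i(z^2+1)pq+(1-i)z(z+1)q^2\big)\,dz .
\]
Continue the solution through $(z,y)$ along a path from $z$ to $1$ and take its value there.
Near each point of $E$, this defines a map $F=a(z)y+b(z)$ into $\RS$, with $a,b$ holomorphic and $a$ nowhere zero.
Different paths give different \emph{branches} of $F$.
The \emph{principal} branch is defined for $z$ near $1$ by the straight path.

Since $F$ is constant on solutions, $\omega=z(z^2+1)a^{-1}(q\,d\hat p-\hat p\,dq)$, where $\hat p=ap+bq$ and $F=\hat p/q$.
Let $\mu$ be a M\"obius map.
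Wherever $w=\mu^{-1}\circ F$ is finite, it follows that $\omega=m\,dw$ with $m$ holomorphic and nowhere zero.
For a smooth map $\sigma$ from an open subset of $\R^3$ to $E$, identify real $1$-forms with vector fields and set
\begin{equation}
V_\sigma=\re\sigma^*\omega\times\im\sigma^*\omega
=|m\circ\sigma|^2\ \nabla\re(w\circ\sigma)\times\nabla\im(w\circ\sigma).
\label{eq:V}
\end{equation}
Every branch of $F\circ\sigma$ is constant along the solutions of $V_\sigma$.

\subsection{The Smooth Model}

\paragraph{Blocks.}
Number the gates $0,\dots,N$, with $0$ the stop probe.
Place gate $0$ at $(10,0,0)$ and gate $j\ge1$ at $(-10j,0,0)$.
Let $(s,t,v)$ be the coordinates $x$ translated to the position of gate $j$.
Its \emph{block} is the cube $[-2,2]^3$, and its \emph{axis} is the line $s=t=0$.

Choose $c_j\in\Q(i)$ on the test line $\ell_j$ and outside $K$.
Let $\mu_j(w)=c_j+\kappa_j/w$, where $\kappa_j\in\Q(i)\setminus\{0\}$ is parallel to $\ell_j$.
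Then $\mu_j$ maps $\R\cup\{\infty\}$ onto $\ell_j\cup\{\infty\}$.
Choose the sign of $\kappa_j$ so that $\mu_j(w)$ has the sign of $\im w$ with respect to $\ell_j$.
Choose $|\kappa_j|$ so small that the compact set $\mu_j^{-1}(\widehat K)$ lies in the open unit disk.
Define the polynomial map
\[
\sigma_j=(1,\ c_jw_j+\kappa_j,\ w_j),\qquad
w_j=\begin{cases}v+ist&\text{for a switch,}\\ v+is&\text{for a probe.}\end{cases}
\]
It takes values in $E$, and the principal branch satisfies $F\circ\sigma_j=\mu_j(w_j)$.
By~\eqref{eq:V}, the field $V_{\sigma_j}$ is a positive multiple of $(-s,t,0)$ for a switch and of $(0,1,0)$ for a probe.

The \emph{ports} are the parts $|w_j|<1$ of the following faces.
For a switch, input $\epsilon$ is on $s=2\epsilon$ and output $\epsilon$ is on $t=2\epsilon$.
For a probe, the input is on $t=-2$ and the output is on $t=2$.
The function $w_j$ maps each port diffeomorphically onto the unit disk.

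\paragraph{Tubes.}
Consider a wire from gate $j$ to gate $k$ with label $h\in G$.
The set $\widehat K\cap h^{-1}\widehat K$ is again a closed quadrant together with $\infty$.
Choose a smooth closed disk $\Delta\subset\RS$ that contains this set in its interior, such that $\mu_j^{-1}(\Delta)$ and $\mu_k^{-1}(h\Delta)$ lie in the open unit disk.
The \emph{tube} of the wire is the image of an embedding $\iota:\Delta\times[0,1]\to\R^3$ that is prescribed near its ends:
\begin{itemize}
\item For $u$ near $0$, the point $\iota(y,u)$ lies at distance $u$ outside the output face and has $w_j=\mu_j^{-1}(y)$.
\item For $u$ near $1$, it lies at distance $1-u$ outside the input face and has $w_k=\mu_k^{-1}(hy)$.
\end{itemize}
At both ends the field~\eqref{eq:V} increases $u$, and M\"obius maps preserve orientation.
So both prescriptions preserve orientation.

They extend to an embedding by the usual construction of a $1$-handle.
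Join the ports of each wire by an arc.
The half-space $x_1<0$ remains connected when the blocks and axes are removed.
Hence the arcs can be chosen disjoint from each other, from all axes, and, except for their ends, from all blocks.
All arcs except the one into the stop probe can be chosen in $x_1<0$.
Shrink $\Delta$ to a small disk within a collar outside each port, and follow a thin tubular neighborhood of the arc.
The two resulting embeddings of $\Delta$ into a cross-section have the same orientation.
They are therefore isotopic by the disk theorem~\cite[Chapter~8, Theorem~3.1]{Hir76}, and inserting the isotopy completes $\iota$.
The tubes inherit the stated properties of the arcs.

By Lemma~\ref{lem:monodromy}, there is a smooth loop $\gamma:[0,1]\to B$ with monodromy $h$ that equals $1$ near both ends.
On the tube define $\sigma(\iota(y,u))=(\gamma(u),p,q)$, where $p/q$ is obtained by continuing the solution of~\eqref{eq:linear} with initial value $y$ along $\gamma|_{[0,u]}$.
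The value $\infty$ stays fixed.
A smooth choice of $(p,q)\ne0$ exists because $\Delta\times[0,1]$ is contractible.
Near each end it differs from $\sigma_j$ or $\sigma_k$ by a nowhere vanishing scalar factor in $(p,q)$.
That factor has a smooth logarithm, so a cutoff in $u$ removes it.
On the tube, the branch of $F\circ\sigma$ continued along $\gamma$ is the coordinate $y$.
Thus $V_\sigma$ is a positive multiple of $\partial/\partial u$.

Set $\sigma=\sigma_j$ near block $j$ and near its entire axis.
By carrying out the construction with slightly larger disks, $\sigma$ is defined and smooth near the union of all blocks, axes, and tubes.
Extend it from this closed set to a smooth map $\R^3\to\Cx^3$.

\subsection{Rational Approximation}

Let $g_j$ be the squared distance to axis $j$, so that $g_j=r^2$ with $r^2=s^2+t^2$ in the coordinates of gate $j$.
Let $H_j=\prod_{k\ne j}g_k$.
Since the axes are disjoint, $\sum_jH_j$ is positive everywhere.
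For the rational map
\[
\sigma^0=\sum_jH_j\sigma_j\Big/\sum_jH_j ,
\]
the difference $\sigma^0-\sigma_j$ is $g_j$ times a smooth map.
Because $\sigma=\sigma_j$ near axis $j$, the quotient $\chi=(\sigma-\sigma^0)/\prod_jg_j$ is smooth on $\R^3$.
By the Weierstrass theorem, there is a polynomial map $\tilde\chi$ with coefficients in $\Q(i)$ that is arbitrarily $C^1$-close to $\chi$ on a ball containing all blocks and tubes.
Put
\[
\tilde\sigma=\sigma^0+\tilde\chi\prod_jg_j .
\]
On the blocks and tubes, $\tilde\sigma$ is $C^1$-close to $\sigma$.
So it takes values in $E$ there, and $V_{\tilde\sigma}$ is uniformly close to $V_\sigma$.

The \emph{value} of a point in block $j$ is its image under the principal branch of $F\circ\tilde\sigma$.
Write this value as $\mu_j(\tilde w)$.
On the block, $\tilde\sigma=\sigma_j+r^2d$ with $d$ small in $C^1$.
With $\Phi=\mu_j^{-1}\circ F$, this gives
\begin{equation}
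\tilde w=w_j+r^2\eta,\qquad \eta=\int_0^1D\Phi(\sigma_j+\xi r^2d)\,d\ \mathrm d\xi,\qquad\norm{\eta}_{C^1}\le\varepsilon ,
\label{eq:w}
\end{equation}
where $\varepsilon>0$ can be made as small as desired.
The finitely many smallness requirements below concern compact sets only.
So one choice of $\tilde\chi$ works for all values.

\subsection{Passing Wires and Gates}

Consider a solution of $V_{\tilde\sigma}$.
Its value is constant while it is in a block.
If the value lies in $K$, then $|w_j|<1$ along this part of the solution, because $|\tilde w-w_j|\le8\varepsilon$ and $\mu_j^{-1}(\widehat K)$ is a compact subset of the open unit disk.

\paragraph{Wires.}
Suppose that the solution leaves an output port with value $y\in K\cap h^{-1}K$.
Its coordinate in $\Delta$ is then close to $y$, and hence at a uniformly positive distance from the boundary of $\Delta$.
Since $V_{\tilde\sigma}$ is close to a positive multiple of $\partial/\partial u$, the solution crosses the tube with $u$ increasing.
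The time taken is bounded above and below by positive constants.
The $z$-coordinate of $\tilde\sigma$ along the solution stays uniformly close to $\gamma(u)$.
Joining the ends of this path to $1$ by segments gives a loop that is homotopic to $\gamma$ in $B$.
As the continued branch of $F\circ\tilde\sigma$ is constant, the value on arrival is exactly $h(y)$.

\paragraph{Probes.}
Here $V_{\tilde\sigma}$ is close to a positive multiple of $(0,1,0)$, and $|s|,|v|<1$ along the solution.
So the solution moves with increasing $t$ to the output port in bounded time.
If it comes from the input port, it crosses the plane $t=0$ exactly once.
On that plane, \eqref{eq:w} gives $\im\tilde w=s(1+s\im\eta)$, which vanishes iff $s=0$.
Thus the solution meets the axis iff its value lies on $\ell_j$.

\paragraph{Switches.}
By~\eqref{eq:V} and~\eqref{eq:w}, up to a factor that is bounded above and below by positive constants, the field is
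\[
Z=\nabla\re\tilde w\times\nabla\im\tilde w=(-s,t,0)+O(\varepsilon r).
\]
Let the solution enter at input $\epsilon$ with value $y\in K\setminus\ell_j$.
Then $c=\im\tilde w=st+r^2\im\eta$ is constant, and $0<|c|<1$.
For small $\varepsilon$ this gives $r^2\ge|c|$.
The derivative of $\psi=t^2-s^2$ along $Z$ satisfies
\[
\dot\psi=2r^2+O(\varepsilon r^2)\ \ge\ r^2\ \ge\ \max(|\psi|,|c|).
\]
Since $|\psi|\le4$ in the block, the solution of $Z$ leaves the block within time
\[
\int_{-4}^4\frac{d\psi}{\max(|\psi|,|c|)}=2+2\log\frac4{|c|},
\qquad\text{where}\quad
|c|=\frac{|\kappa_j|\dist(y,\ell_j)}{|y-c_j|^2}.
\]
This is at most a constant times the cost of the switch.
Because $|w_j|<1$, the solution can meet the boundary of the block only in a port.
The field points inward at the input ports, so the solution leaves through an output port.

If $c>0$, then $s+t$ never vanishes along the solution, since $s+t=0$ would give $c=r^2(-\frac12+\im\eta)\le0$.
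At the entry, $s=2\epsilon$ and $|t|<\frac12$, so $s+t$ has sign $\epsilon$.
At the exit, $|t|=2$ and $|s|<\frac12$, so $t=2\epsilon$.
If $c<0$, the same argument for $s-t$ gives $t=-2\epsilon$ at the exit.
This is the behavior required of a switch.

\subsection{Polynomial Right-Hand Side and Blow Up}

The components of $V_{\tilde\sigma}$ are rational functions over $\Q$ whose denominators are powers of $\sum_jH_j$.
Multiplying by such a power gives a polynomial vector field $f_0$ with the same oriented orbits.
On the half-space $x_1<0$, replace the coordinate $x_1$ by $\xi=1/x_1$.
The components of $f_0$ become polynomials in $\xi,\xi^{-1},x_2,x_3$.
Multiplying by a large even power of $\xi$ gives a polynomial vector field $f$.

The blocks $j\ge1$ and all tubes except the one into the stop probe form a compact subset of $x_1<0$.
This set remains compact in the new coordinates, and time on it changes by a factor that is bounded above and below.
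A solution of $f_0$ in the last tube reaches the plane $x_1=0$ in bounded time, because the stop block lies in $x_1\ge8$.
Until it first does so, $|\xi|$ is bounded below, so the corresponding solution of $f$ also takes bounded time.
Along it, $\xi\to-\infty$.
This proves (d).

Rescale space by a rational factor so that the compact set lies in the open unit ball, and multiply $f$ by a positive integer that clears its denominators.
The axes of the gates $j\ge1$ are still rational lines with affine coordinate $v$.
For probes, they are the lines $\Lambda_g$.
Let $O$ be the interior of the start block, and let $Y$ assign to each point its value.
On the axis, $Y=\mu_{\mathrm{start}}(v)$ by~\eqref{eq:w}, which proves (a).
Claims (b) and (c) follow by induction along the run, because each axis is disjoint from all tubes and from all other blocks.
\qed

\section{Proofs for Stack Programs}
\label{app:programs}

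\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reversible}}]
Add the letters $\#$ and $\$$, and one letter $[e]$ for each edge $e$.
The history is kept on stack~2 below $\$$.
Replace each edge $e$ from $p$ to $q$ with instruction $I$ by the path
\[
p\xrightarrow{\ I\ }e_0\xrightarrow{\push_1\#}e_1\xrightarrow{\pop_2\$}e_2\xrightarrow{\push_2[e]}q_0\xrightarrow{\push_2\$}q_1\xrightarrow{\pop_1\#}q .
\]
The nodes $e_0,e_1,e_2$ belong to $e$ alone.
The part from $q_0$ to $q$ is shared by all edges into $q$.
For each original letter $a$, add the loops
\[
e_1\xrightarrow{\pop_2a}e_{1,a}\xrightarrow{\push_1a}e_1,\qquad
q_1\xrightarrow{\pop_1a}q_{1,a}\xrightarrow{\push_2a}q_1 .
\]
The loops at $e_1$ move the word above $\$$ to stack~1, and the loops at $q_1$ move it back.
So the path executes $I$ and inserts $[e]$ below $\$$.
During the first $T$ original steps, this takes $O(n+T)$ steps each time.
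The conditions on outgoing edges hold by construction.
Only the nodes $e_1,q_0,q_1$ have several incoming edges, and at each of them these are pushes onto one stack with distinct letters.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:compile}}]
By induction on~\eqref{eq:val}, all stack values lie in $[2,\lambda/2]$, and a stack with top letter $a$ has its value in $[a,a+\frac12]$.
A configuration is stored, for some $k\in\Z$, in one of the forms
\[
\text{form 1:}\quad X=(\val S_1,\ \lambda^k\val S_2),\qquad
\text{form 2:}\quad X=(\lambda^{-k}\val S_1,\ \val S_2).
\]
Initially $k=0$.
All these values lie in $K$.

\emph{Edges.}
An instruction on stack $\nu$ is executed in form $\nu$ by a wire.
The label of $\push_\nu a$ is $X\mapsto X/\lambda+a\mathbf e_\nu$, and the label of $\pop_\nu a$ is its inverse.
Both change $k$ by one.
Adding $\delta$ is translation by $\delta\mathbf e_1$, which belongs to $G$ as a conjugate of translation by $\pm\mathbf e_1$.
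Comparisons have the identity as their label.

\emph{Nodes.}
The intervals $[a,a+\frac12]$ are separated by admissible thresholds.
In form $\nu$, a chain of switches can therefore branch on the top letter of stack $\nu$.
This implements the outgoing pops of a node.
A chain of switches can likewise merge streams with distinct top letters.
By reversibility, this implements the incoming edges.
A pair of comparisons is implemented by a probe followed by a branching switch, both with test line $X_1=\theta$.
If the incoming and outgoing edges of a node use different stacks, a conversion is placed between the merging and the branching.
Wires that meet end to end are joined by composing their labels.

\emph{Conversion.}
A coordinate $\lambda^l\val S$ is called \emph{low}, \emph{normal}, or \emph{high} if $l<0$, $l=0$, or $l>0$, respectively.
These cases are separated by admissible thresholds in $(\frac12,2)$ and $(\lambda/2,2\lambda)$.
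To convert form~1 into form~2, first branch on $X_2$.
\begin{itemize}
\item If $X_2$ is normal, do nothing.
\item If $X_2$ is low, enter a loop that consists of a merge, a wire $X\mapsto\lambda X$, and a branch that returns to the merge while $X_2$ is low. The merge is possible because $X_1$ is normal on the first entry and high on every return.
\item If $X_2$ is high, use such a loop with $X\mapsto X/\lambda$, returning while $X_2$ is high. Here $X_1$ is normal on the first entry and low on every return.
\end{itemize}
The three cases end in form~2 with $X_1$ normal, high, and low, respectively.
So they can be merged.
The opposite conversion is symmetric.

\emph{Cost.}
During the first $T$ steps, $|k|\le T$.
Each step therefore passes $O(T)$ gates, with values $|y|=O(\lambda^{T+1})$.
At every switch that does not implement a comparison, the distance of the value from the test line is bounded below by a positive constant.
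Without cell instructions, each gate thus has cost $O(T)$, and the total cost is $O(T^3)$.
\end{proof}

\section{Proofs for Liveness in Dimension Three}
\label{app:liveness}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pi11}}]
\emph{Upper bound.}
Take $P$ and $Q$ quantifier-free.
The solution from a real initial state $x$ is analytic in time and computable relative to $x$.
Along it, each polynomial occurring in $P$ or $Q$ either vanishes identically or has isolated zeros.
Isolated zeros are computable relative to $x$.
Hence both quantifiers over time in the semantics of liveness can be restricted to times computable relative to $x$.
This makes liveness an arithmetical property of $x$, so validity is $\Pi^1_1$.

\emph{Comparing the cell.}
The set $D=\theta+\delta_1\Z+\delta_2\Z$ is dense, because $\delta_1/\delta_2=e^{2\pi}$ is irrational by Gelfond's theorem.
Its elements are computable from their integer coefficients.
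Fix $d^-<d^+$ in $D\cap(2.45,2.55)$.
A stack program can compare a cell $r\in[2.4,2.6]$ on stack~1 with any $d\in D\cap[d^-,d^+]$.
It adds $\theta-d$ to the cell in steps $\pm\delta_1,\pm\delta_2$, compares the result with $\theta$, and undoes the additions.
For each cell instruction, it temporarily moves the word on stack~1 to stack~2.
While steps of both signs remain, it takes a positive step iff the partial sum is nonpositive.
All partial sums then have absolute value at most $\max(\delta_1,|\theta-d|)<0.1$, so the cell stays in $[2,3]$.
At the comparison, the cell equals $\theta$ iff $r=d$.

\emph{The program.}
On input $e$, the program compares $r$ with $d^-$ and $d^+$, and it stops if $r\notin[d^-,d^+]$.
It then maintains an open interval containing $r$, initially $(d^-,d^+)$.
In each round it computes a point $d\in D$ in the middle third of the interval.
If $r<d$, it records the bit $0$ and keeps the left part.
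If $r>d$, it records $1$ and keeps the right part.
It parses the bits as
\[
0^{n_0+1}1\ 0^{n_1+1}1\ 0^{n_2+1}1\cdots
\]
and stops as soon as the parsing fails or the sequence of completed numbers is not in $T_e$.

Suppose that this computation is infinite and never compares equal numbers.
Then $r$ lies in all the open intervals, whose lengths tend to zero.
If the bits were eventually $0$, the intervals would shrink to a fixed left endpoint and have no common point.
So infinitely many numbers are completed, and they form an infinite path of $T_e$.
Conversely, an infinite path gives a bit sequence with infinitely many zeros and infinitely many ones.
The corresponding open intervals have a common point $r\in(d^-,d^+)$.
For this $r$, the computation is infinite and never compares equal numbers.

\emph{The ODE.}
Apply Lemmas~\ref{lem:reversible} and~\ref{lem:compile} and Theorem~\ref{thm:realize}, with the start line chosen as in the proof of Theorem~\ref{thm:main}.
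Let $P$ be the union of $\{\norm{x}\ge1\}$ and the lines $\Lambda_g$ of all probes other than start and stop.
By (a), one can compute from $e$ a rational segment $\Gamma_e\subset\Lambda_{\mathrm{start}}$ whose points encode the input $e$, with the first cell ranging over an interval that contains $[d^-,d^+]$ and lies in $[2.4,2.6]$.
By (b)--(d), a solution from $\Gamma_e$ avoids $P$ iff its computation is infinite and never compares equal numbers.
So $\Gamma_e\to\dia{x'=f(x)}P$ is valid iff $e$ belongs to the set~\eqref{eq:wf}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:oracle}}]
The formulas derivable from $\mathcal O$ form a set that is r.e.\ in $\mathcal O$ and hence arithmetical.
The valid formulas~\eqref{eq:live} do not form an arithmetical set.
By soundness, some valid formula~\eqref{eq:live} is therefore not derivable.

It remains to check that the stated oracle is arithmetical.
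Every semialgebraic set $S$ is an increasing union of a computable sequence of compact semialgebraic sets $S_m$.
If $S$ is locally closed, which is decidable, they can be chosen so that every compact subset of $S$ lies in some $S_m$.
The formula $\Gamma\to\mathrm{Ex}(g)$ is valid iff, for all $m$, every solution from $\Gamma_m$ exists beyond time $m$.
The formula $\Gamma\to[x'=g(x)\,\&\,Q]P$ is valid iff, for all $m$, no solution from $\Gamma_m$ reaches $(\lnot P)_m$ within time $m$ while staying in $Q_m$.
For fixed $m$, these conditions say that the compact set $\Gamma_m$, respectively $\Gamma_m\times[0,m]$, is contained in an r.e.\ open set.
Such an inclusion is semidecidable, so the oracle is $\Pi^0_2$.
\end{proof}

\section{Proof for Liveness in Dimension Two}
\label{app:planar}

This appendix proves Theorem~\ref{thm:planar}.
It suffices to give an algorithm that reads approximations of the initial state, never answers incorrectly, and halts for almost every initial state.
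Each answer uses finitely many approximations, so it is correct on a rational ball.
These balls form $L^+$ and $L^-$.

\subsection{Cells and Separatrices}

The substitution $x_\nu=s_\nu/(1-s_\nu^2)$ identifies $\R^2$ with an open square.
It turns $f$ into a rational vector field whose denominators are positive on the square.
Clearing them only changes the speed of solutions.
After adding the square to the domain constraint, $Q$ may thus be assumed bounded.

The case $f=0$ is trivial.
Otherwise write $f=c\,g$, where $c$ is a greatest common divisor of the components of $f$.
Then $g$ has finitely many zeros.
Solutions of $f$ never reach the null set $c=0$ from outside.
On $\pm c>0$, the formula is therefore equivalent to $\dia{x'=\pm g(x)\,\&\,Q\land\pm c>0}P$.
So $f$ may be assumed to have finitely many zeros.
After exchanging coordinates if necessary, $f_1$ is not the zero polynomial.

Take a cylindrical algebraic decomposition of a box containing $Q$ that is adapted to $P,Q,f_1,f_2$.
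Its strata are open \emph{cells}, \emph{edges}, and \emph{vertices}.
Each cell lies between two analytic graphs over an interval $a<x_1<b$.
The vertices have algebraic coordinates and lie on the vertical lines of the decomposition.
The edges and vertices form the part of an algebraic curve $\mathcal C$ in the box.
After adding finitely many vertices and vertical lines, all zeros of $f$ in the box are vertices, and $f$ is either transversal to an edge everywhere or tangent to it everywhere.

Let $S=Q\land\lnot P$.
By analyticity, a solution that starts in a cell meets $\mathcal C$ only at isolated times.
The truth value of the formula is determined by the first stratum on the solution that is not contained in $S$.
It is true if that stratum lies in $Q$.
It is false if that stratum does not lie in $Q$ or if there is no such stratum.

In a cell $U$, the coordinate $x_1$ is strictly monotone along solutions and $x_2$ is monotone.
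So each maximal orbit segment in $U$ has a forward limit point on the boundary of $U$.
By uniqueness of solutions, this point is not on a tangent edge.
The transversal edge or vertex that contains it is the \emph{fate} of the segment and of its points.
A \emph{separatrix} of $U$ is a segment at whose points the fate is not locally constant.

The fate of a separatrix is a vertex, since crossing a transversal edge is an open condition.
If a vertex is not an equilibrium, at most one segment ends there, and that segment is a separatrix.
Suppose that three segments in $U$ end at the same vertex.
Near that vertex they are graphs over a common interval.
Every solution between the outer two stays between them and ends at the same vertex, so the middle one is not a separatrix.
Hence there are only finitely many separatrices.

\begin{lemma}[Computable separatrices]
\label{lem:separatrix}
Every separatrix contains a computable point.
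\end{lemma}
\begin{proof}
Let the separatrix lie in $U$ and end at the vertex $v$.
If $f(v)\ne0$, solve the ODE backward from $v$.

Otherwise use Seidenberg's theorem~\cite{Sei68}, in its form adapted to a curve~\cite{CCD13}.
It provides a composition $\varpi$ of finitely many (and at least one) blow-ups of real algebraic points over $v$ with the following property.
Near each $q\in\varpi^{-1}(v)$, the lifted line field is generated by a polynomial vector field $Z$ with real algebraic coefficients.
Either $Z(q)\ne0$, or $q$ is an isolated zero of $Z$, the matrix $DZ(q)$ has a nonzero eigenvalue, and all branches of $\varpi^{-1}(\mathcal C)$ through $q$ are invariant.

The separatrix is the graph of a solution of $dx_2/dx_1=f_2/f_1$.
By Hardy's theorem~\cite{Hardy12}, every rational function that is defined along such a graph is eventually monotone as the end is approached.
The coordinates of the blow-ups are rational functions.
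Hence the lifted separatrix converges to a single point $q\in\varpi^{-1}(v)$.
Choose the sign of $Z$ so that this happens in forward time.

Suppose that $Z(q)\ne0$.
If $\varpi^{-1}(\mathcal C)$ is smooth and transversal to $Z$ at $q$, then near $q$ it coincides with $\varpi^{-1}(v)$.
All nearby orbits then reach $\varpi^{-1}(v)$ without leaving $\varpi^{-1}(U)$, which contradicts the definition of a separatrix.
So $q$ is a singular point of this curve or a point of tangency.
A tangency is isolated, since otherwise the orbit through $q$ would lie in the curve.
In both cases $q$ is algebraic, and solving backward from $q$ gives a computable point.

Suppose that $Z(q)=0$.
Then $q$ is algebraic, and the eigenvalues are real because a smooth real invariant curve passes through $q$.
The classification of hyperbolic and semi-hyperbolic equilibria~\cite[Theorems~2.15 and~2.19]{DLA06} leaves three possibilities for an orbit that converges to $q$.
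\begin{enumerate}
\item The orbit lies in the basin of an attracting node, or in the interior of an attracting half of a semi-hyperbolic point.
Nearby orbits then converge to $q$ within a small neighborhood of $q$.
They cannot cross the invariant branches of $\varpi^{-1}(\mathcal C)$, so they also have fate $v$.
This is impossible for a separatrix.
\item One eigenvalue is positive.
Let $W$ be a small closed disk around $q$.
Every point whose forward orbit stays in $W$ lies on a curve, the local stable or center manifold.
\item One eigenvalue is zero, the other is negative, and the orbit lies in the strong stable manifold.
Let $W$ be the intersection of a small closed disk with a narrow closed cone around the strong direction.
Every point whose forward orbit stays in $W$ lies on the strong stable manifold, because all other orbits that stay in the disk are tangent to the center direction at $q$.
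\end{enumerate}
In the last two cases, $W$ can be defined with algebraic coefficients, and the orbit eventually stays in $W$.
Choose a short closed rational segment that crosses the orbit transversally at a late point.
The crossing point is the only point of the segment whose forward orbit stays in $W$.
Leaving $W$ is semidecidable, so the complement of this point in the segment is r.e.\ open.
By compactness of the segment, the point is computable.
\end{proof}

\subsection{Convergence to an Equilibrium}

Let $U$ be a cell over $a<x_1<b$ with $f_1>0$. The case $f_1<0$ is symmetric.
Choose a rational $a'\in(a,b)$ such that all separatrices of $U$ are defined as graphs over $[a',b)$.
By Lemma~\ref{lem:separatrix}, these are graphs of computable functions.
They cut $U\cap\{x_1>a'\}$ into finitely many connected r.e.\ open sets, called \emph{strips}.
The fate is locally constant, and hence constant, on each strip.
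A strip is \emph{trapping} if its fate is a vertex.
That vertex is an equilibrium, so solutions from a trapping strip stay in $U$ forever.
Conversely, every segment in $U$ that ends at a vertex and is not a separatrix enters a trapping strip.

\subsection{Cycles}

Consider a transversal edge $J\subseteq S$ whose solutions enter a cell $U\subseteq S$.
Removing the initial points of the separatrices of $U$ from $J$ leaves finitely many open intervals, called \emph{pieces}.
Their endpoints are computable by Lemma~\ref{lem:separatrix}.
The fate is constant on each piece.
If it is an edge, the transition map to that edge is analytic, strictly monotone, and computable.

A \emph{cycle} is a cyclic sequence of pieces on distinct edges, in which the fate of each piece is the edge of the next.
There are finitely many cycles.
For a cycle with a chosen first piece, let $I$ be the set of points of that piece whose solutions follow the cycle once.
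If $I$ is nonempty, it is an open interval.
Its endpoints are computable, because they are endpoints of pieces or preimages of such endpoints under transition maps.
The return map $R$ on $I$ is analytic and computable.
It is increasing, because a planar flow preserves orientation and always crosses the edge in the same direction.
The \emph{trap} of the cycle is the set $N$ of points all of whose iterates under $R$ lie in $I$.
It is an interval, possibly empty or a single point, and
\begin{equation}
N=I\cap R^{-1}(N).
\label{eq:trap}
\end{equation}
Solutions from $N$ stay in $S$ forever.

If $N$ has interior points, then its endpoints are computable.
By symmetry it suffices to consider $e=\sup N$, and one may assume that $e\in I$.
Since $R(N)\subseteq N$, one has $R(e)\le e$.
Suppose that $R(e)<e$.
For $e'\in N$ with $e'<e$, the point $R(e')$ lies in $N$ and $R(e')<R(e)<e$.
So $R(e)$ is an interior point of $N$.
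By~\eqref{eq:trap}, points slightly above $e$ then belong to $N$, a contradiction.
Thus $R(e)=e$.
The map $R$ is not the identity, because $N\ne I$.
So $e$ is an isolated zero of the computable analytic function $R-\mathrm{id}$, and it is therefore computable.

Now consider a solution that stays in $S$, follows no separatrix, and crosses edges infinitely often.
By the Jordan curve theorem, its successive crossings of any transversal edge form a monotone sequence, as in the proof of the Poincar\'e--Bendixson theorem.
On each edge that is crossed infinitely often, the crossings thus eventually lie in one piece.
From some time on, each edge therefore determines the next.
The solution then repeats a cycle and meets its trap.

\subsection{The Algorithm}

The algorithm has a finite table that lists the strata, the trapping strips, and the interiors of the traps.
All these sets have finite descriptions by the results above.
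It answers false for initial states outside the box.
Otherwise it locates the cell of the initial state and follows the solution numerically, certifying one transversal crossing after another.
If it reaches a stratum outside $S$, it answers according to whether that stratum lies in $Q$.
In parallel, it searches the part of the solution that has been certified to lie in $S$ for a point in a trapping strip or in the interior of a trap.
If it finds one, it answers false.

All answers are correct.
Suppose that the initial state is not on $\mathcal C$ and that its orbit contains neither a separatrix nor an endpoint of a trap.
Then the solution leaves $S$ after finitely many transversal crossings, or enters a trapping strip, or meets the interior of a trap.
In each case the algorithm halts.
The excluded initial states lie on an algebraic curve and finitely many orbits, so they have measure zero.
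\qed

\end{document}
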